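# Maximum Entropy Principle in quantum inference: case for a unique non-Shannonian entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this Letter we classify all variational rules for updating a density matrix that obey the Shore–Johnson axioms, with no smoothness or continuity assumed. For commuting states the axioms admit the Rényi entropies of every real order $q$. For general quantum priors, subset independence leaves exactly the measured Rényi divergences with $q\le 1/2$. System independence, in its weak form, then selects $q=1/2$, i.e., maximum fidelity. The axioms thus fix the entropy uniquely, and they exclude the Shannon–von Neumann entropy. We illustrate the result with a three-level system and a pair of qubits.

---

Entropy maximization is the standard way, in physics and in statistics, of turning incomplete data into a state [1]. Shore and Johnson (SJ) asked which functionals make this procedure self-consistent, and concluded that only Shannon's does [2]. Uffink found that a weaker reading of their system-independence axiom also admits the Rényi entropies [3], although the case for uniqueness continued to be made [4]. Jizba and Korbel (JK) attributed the disagreement to an extra postulate, strong system independence (SSI) [5]. Without it they obtained, up to increasing functions, the class

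$$\mathcal U_q(P)=\Big(\sum_i p_i^q\Big)^{1/(1-q)},\qquad q>0, \tag{1}$$

which they also applied to density matrices.

The most recent proof of (1) starts from a continuously differentiable sum form [6]. In related work, Csiszár characterized $f$-divergences by postulates that include continuity [7], and Trésor, van de Laar and de Vries obtained the power divergences from invariance under reformulation [8]. All these results concern commuting states. They leave $q$ free unless a postulate is added that restores Shannon's case.

In quantum theory, Umegaki's relative entropy has been derived from design criteria modelled on those of SJ [9], and from continuity, data processing, additivity and superadditivity [10]. It has also been used to recover the Lüders rule [11]. Inference by minimum distance, in particular by maximum fidelity, was proposed long ago [12] and recently revived [13], with the distance chosen at the outset. Here we transcribe the SJ axioms to density matrices and find all their solutions.

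*Shore–Johnson axioms for density matrices.* — All Hilbert spaces are finite-dimensional. A *prior* is a positive definite density matrix $\sigma$. A *constraint set* $C$ is a closed convex set of density matrices that contains a positive definite one. An *inference functional* is an arbitrary function $D(\rho\|\sigma)\in[-\infty,\infty]$, given in every dimension. The axioms read:

1. *Uniqueness:* $D(\cdot\|\sigma)$ has exactly one minimizer on each $C$. We call it the posterior and write $\sigma\circ C$.
2. *Invariance:* $(U\sigma U^\dagger)\circ(UCU^\dagger)=U(\sigma\circ C)U^\dagger$ for every unitary $U$.
3. *Subset independence:* Let $P_j$ be orthogonal projections with sum $\mathbb 1$, let $w_j>0$ have sum $1$, and let $C_j$ be a constraint set on the range of $P_j$. If $C=\{\rho: P_j\rho P_j\in w_jC_j\text{ for all }j\}$, then
$$P_j(\sigma\circ C)P_j=w_j\,(\sigma_j\circ C_j),\qquad \sigma_j=\frac{P_j\sigma P_j}{\operatorname{Tr}P_j\sigma}. \tag{2}$$
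4. *System independence:* $(\sigma\otimes\sigma')\circ(C\otimes\{\tau\})=(\sigma\circ C)\otimes\tau$ for every positive definite state $\tau$.
5. *Maximality:* If $C$ contains all states, then $\sigma\circ C=\sigma$.

The *classical* axioms result when all matrices are diagonal and $U$ is a permutation.

Axiom 3 is SJ's subset axiom with subspaces in place of subsets. It needs no collapse postulate, because $\sigma_j$ just records the conditional probabilities, given outcome $j$, of every finer projective measurement. Axiom 4 is the weak reading of Refs. [3, 6], in which only product states compete, restricted further to a known second factor.

For $q\in\mathbb R$ define

$$d_q(x\|m)=\sum_i m_i f_q(x_i/m_i),\qquad f_q(r)=\frac{r^q-1-q(r-1)}{q(q-1)}. \tag{3}$$

Limits are understood at $q=0,1$ and at $r=0$, here and below. For uniform $m$ and $q>0$, minimizing $d_q$ is the same as maximizing $\mathcal U_q$. The measured divergence [14] and the fidelity are

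$$\mathcal D_q(\rho\|\sigma)=\sup_{e}\sum_j\sigma_{jj}f_q(\rho_{jj}/\sigma_{jj}),\qquad F(\rho,\sigma)=\operatorname{Tr}\sqrt{\sigma^{1/2}\rho\,\sigma^{1/2}}, \tag{4}$$

where the entries refer to the orthonormal basis $e$. Two functionals are *equivalent* if they give the same posteriors.

**Theorem 1 (Commuting states).** *A classical inference functional satisfies axioms 1–3 and 5 if and only if it is equivalent to $d_q$ for some $q\in\mathbb R$. Axiom 4 then holds automatically. The same is true if only uniform priors are admitted.*

**Theorem 2 (Quantum states).**

*(i) An inference functional satisfies axioms 1–3 and 5 if and only if it is equivalent to $\mathcal D_q$ for some real $q\le1/2$.*

*(ii) It satisfies all five axioms if and only if it is equivalent to $-F$.*

The next two sections contain the central arguments, and the Supplemental Material (SM) completes the proofs. We first note four consequences.

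(a) Theorem 1 derives the Uffink class without regularity assumptions and without axiom 4. Contrary to Ref. [5], maximality does not remove the orders $q\le0$, which include Burg's entropy. These functionals are infinite on the boundary of the simplex, which is harmless for constraint sets as defined above.

(b) In dimension $n$ one has $nF(\rho,\mathbb 1/n)^2=(\operatorname{Tr}\sqrt\rho)^2=\mathcal U_{1/2}(\rho)$. So exactly one member of (1) is the uniform-prior case of a quantum rule obeying all five axioms.

(c) No quantum rule satisfies axioms 1–3 and 5 together with SSI. Take two qubits with uniform prior and both marginals fixed to $\operatorname{diag}(u,1-u)$, where $0<u<1/2$. SSI demands the product posterior. For $q\neq1$, its stationarity among diagonal states requires $[u^{q-1}-(1-u)^{q-1}]^2=0$, which is false.

(d) For prescribed mean values of observables $\mathcal I_k$, the posterior of Theorem 2(ii) is

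$$\rho=K^{-1}\sigma K^{-1},\qquad K=\lambda_0\mathbb 1+\sum_k\lambda_k\mathcal I_k>0. \tag{5}$$

This follows from (7) and (S3) below.

Fang, Fawzi and Fawzi proved an Uhlmann-type extension theorem for measured divergences, which for the first argument covers $0\le q\le1/2$ [15]. It is a close relative of the "if" part of Theorem 2(i). Our main contribution is the "only if" parts of (i) and (ii).

*Conditioning rule revisited.* — Assume axioms 1–3 and 5. It is convenient to drop normalization: priors may have any positive trace, the members of a constraint set have a common positive trace, and $D$ is evaluated on the normalized arguments.

For a given prior, write $X\succeq Y$ if $X$ is the posterior of some constraint set containing $Y$. Then $D(X)<D(Y)$ unless $X=Y$.

For a block-diagonal prior, the problem in axiom 3 is invariant under the unitaries $\sum_j\pm P_j$, so its posterior is block diagonal. Hence

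$$\Big(\bigoplus_j\sigma_j\Big)\circ\Big(\bigoplus_j C_j\Big)=\bigoplus_j(\sigma_j\circ C_j). \tag{6}$$

In particular, $\succeq$ is preserved by direct sums. Also, the rule restricted to diagonal matrices obeys the classical axioms 1–3 and 5, so Theorem 1 (SM, part I) assigns it an order $q$.

Put $f=f_q$. Let $g$ be its Legendre transform on the open interval $I=f'((0,\infty))$, which contains $0$. Thus $g(f'(r))=(r^q-1)/q$ and $g'(f'(r))=r$. For Hermitian $A$ with spectrum in $I$, set $\Phi_\sigma(A)=\operatorname{Tr}\sigma g(A)$.

Write $A=\sum_jf'(r_j)|e_j\rangle\langle e_j|$ with $r_j>0$. By the Daleckii–Krein formula [16], the derivative of $g(A)$ multiplies entries in the basis $e$ by the divided differences of $g$. Therefore

$$[\nabla\Phi_\sigma(A)]_{ij}=M_q(r_i,r_j)\,\sigma_{ij},\qquad M_q(r,s)=\frac{q-1}{q}\,\frac{r^q-s^q}{r^{q-1}-s^{q-1}}, \tag{7}$$

with $M_q(r,r)=r$. We claim that this matrix is the posterior for prescribed populations:

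$$X:=\sigma\circ\{Y\ge0:\ Y_{jj}=r_j\sigma_{jj}\text{ for all }j\}=\nabla\Phi_\sigma(A). \tag{8}$$

*Step 1: attaching reservoirs.* For each $e_j$ add one level $e'_j$ of prior weight $N$, so that the prior becomes $\sigma\oplus N\mathbb 1$. Let $P_j$ project on the span of $e_j$ and $e_j'$. Impose only the conditions $\operatorname{Tr}P_jZ=r_j(\sigma_{jj}+N)$.

By axioms 3 and 5, the posterior $Z$ has $P_jZP_j=r_j\operatorname{diag}(\sigma_{jj},N)$. The problem is invariant under each sign change $e'_j\to-e'_j$. Hence $Z=X'\oplus Nr$ with $X'_{jj}=r_j\sigma_{jj}$, where vectors stand for diagonal matrices. Restricting to the feasible matrices of this form and using (6) gives $X'=X$. So for any $Y\ge0$ and all large $N$,

$$X\oplus Nr\ \succeq\ Y\oplus(Nr+v),\qquad v_j=X_{jj}-Y_{jj}. \tag{9}$$

On reservoir levels alone the rule minimizes $d_q$. Its derivative along $Nr+tv$, $0\le t\le1$, is $\sum_jf'(r_j+tv_j/N)v_j$. Consequently, for large $N$,

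$$\sum_jv_j=0\ \text{ and }\ \sum_jf'(r_j)v_j<0\quad\Longrightarrow\quad Nr+v\ \succeq\ Nr. \tag{10}$$

*Step 2: cyclic monotonicity.* Take bases $e^l$ and positive vectors $r^l$ for $l\in\mathbb Z_k$, with corresponding $A_l$ and $X_l$. We show that

$$\sum_l\operatorname{Tr}X_l(A_{l+1}-A_l)\le0. \tag{11}$$

Let $\mathbf X=\bigoplus_lX_l$, and let $\pi$ shift the $k$ copies of the system, so that $\pi\mathbf X=\bigoplus_lX_{l-1}$. Apply (9) to the $l$th problem with $Y=X_{l-1}$, and concatenate the reservoir vectors into $r$ and $v$.

The entries of $v$ sum to zero. Moreover, $\sum f'(r_j)v_j=\sum_l\operatorname{Tr}A_l(X_l-X_{l-1})$, which is minus the left side of (11). If (11) fails, then (6), (9) and (10) give

$$\mathbf X\oplus Nr\ \succeq\ \pi\mathbf X\oplus(Nr+v)\ \succeq\ \pi\mathbf X\oplus Nr,\qquad v\ne0.$$

The shift preserves the prior, so by axiom 2 the same relations hold with $\pi^j\mathbf X$ in place of $\mathbf X$. Then $D(\pi^j\mathbf X\oplus Nr)$ increases strictly with $j$. This is impossible, because $\pi^k$ is the identity.

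*Step 3: integration.* We use (11) as in Rockafellar's treatment of cyclically monotone maps [17]. Let $A'$ be another Hermitian matrix with spectrum in $I$. Take the cycle that jumps from $A$ to $A'$, runs from $A'$ to $0$ in equal small steps, and returns from $0$ to $A$ in the same way. Use an eigenbasis of $A'$ on the first leg and the basis $e$ on the second.

On these legs only the prescribed diagonal entries of $X_l$ enter (11). At $A_l=tA'$, for example, $\operatorname{Tr}X_lA'=\frac{d}{dt}\Phi_\sigma(tA')$. The sums over the legs are thus Riemann sums, and in the limit

$$\operatorname{Tr}X(A'-A)\le\Phi_\sigma(A')-\Phi_\sigma(A).$$

Since $\Phi_\sigma$ is differentiable on an open set, (8) follows.

*Step 4: positivity.* A posterior must be positive semidefinite. Apply (8) to $\sigma=\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$ and let $c\uparrow1$. This gives $M_q(r_1,r_2)\le\sqrt{r_1r_2}$. On the other hand,

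$$\frac{M_q(r_1,r_2)}{\sqrt{r_1r_2}}=\frac{\operatorname{shc}(qu)}{\operatorname{shc}((1-q)u)},\qquad u=\tfrac12\ln\frac{r_1}{r_2},\quad \operatorname{shc}x=\frac{\sinh x}{x}. \tag{12}$$

The function $\operatorname{shc}x$ increases strictly with $|x|$. Hence $|q|\le|1-q|$, i.e., $q\le1/2$. The $M_q$ are the power difference means studied by Hiai and Kosaki [18].

Parts II and III of the SM show that each $q\le1/2$ gives exactly one rule, the minimization of $\mathcal D_q$. This proves Theorem 2(i).

Projections that do not commute with the prior were used only in Step 1, where the blocks were unconstrained. Beyond (6), the proof therefore needs only Jeffrey's rigidity condition [19]: learning the outcome probabilities of a measurement leaves the conditional states unchanged.

*Issue of system independence.* — We now prove Theorem 2(ii). Fuchs and Caves showed that $F=\min_e\sum_j\sqrt{\rho_{jj}\sigma_{jj}}$ [20], so $\mathcal D_{1/2}=4(1-F)$. Since $F$ is multiplicative under tensor products, it satisfies axiom 4.

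Conversely, let $\mathcal D_q$ with $q\le1/2$ satisfy axiom 4. We use the following facts from part II of the SM. First,

$$\mathcal D_q(\rho\|\sigma)=\sup_A\,[\operatorname{Tr}A\rho-\Phi_\sigma(A)], \tag{13}$$

and this function is smooth and strictly convex for $\rho>0$. Second, for each $\rho>0$ the supremum is attained at exactly one $A$, the solution of $\rho=\nabla\Phi_\sigma(A)$. Any eigenbasis of this $A$ is optimal in (4).

We also need the composition law that follows from (3) for probability vectors:

$$d_q(x\otimes x'\|m\otimes m')=d+d'+q(q-1)dd', \tag{14}$$

where $d=d_q(x\|m)$ and $d'=d_q(x'\|m')$.

Let $\sigma\neq\mathbb 1/2$ be a qubit prior. For small $c>0$, the set $\Sigma=\{\rho:\mathcal D_q(\rho\|\sigma)=c\}$ is a smooth connected surface that encloses $\sigma$ inside the Bloch ball. It contains a state $\rho_0$ that commutes with $\sigma$ and a state $\tau$ that does not. Put

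$$h(\rho)=\mathcal D_q(\rho\otimes\tau\|\sigma\otimes\sigma).$$

Each $\rho\in\Sigma$ is the posterior of a small disc centred at $\rho$ and tangent to $\Sigma$. By axiom 4 it also minimizes $h$ on that disc. So $h$ is stationary along $\Sigma$ at every point, and $h(\tau)=h(\rho_0)$.

Write $\tau=\nabla\Phi_\sigma(f'(R))$, where $R$ has eigenvalues $r_1,r_2$ and eigenbasis $e$. Since $\tau$ does not commute with $\sigma$, formula (7) shows that $r_1\ne r_2$ and $\sigma_{12}\ne0$.

Put $R_0=\rho_0\sigma^{-1}$. As $M_q$ is homogeneous of degree one, (7) gives $\rho_0\otimes\tau=\nabla\Phi_{\sigma\otimes\sigma}(f'(R_0\otimes R))$. The product of the two optimal bases is therefore optimal for $\rho_0\otimes\tau$, and (14) yields

$$h(\tau)=h(\rho_0)=2c+q(q-1)c^2.$$

By (14) again, the basis $e\otimes e$ achieves this value for $\tau\otimes\tau$. Hence $f'(R\otimes R)$ attains the supremum in (13), and

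$$\tau\otimes\tau=\nabla\Phi_{\sigma\otimes\sigma}(f'(R\otimes R)).$$

The entry between $e_1\otimes e_2$ and $e_2\otimes e_1$ reads

$$M_q(r_1,r_2)^2|\sigma_{12}|^2=M_q(r_1r_2,r_2r_1)|\sigma_{12}|^2=r_1r_2|\sigma_{12}|^2 .$$

By (12) this forces $q=1/2$. ∎

*Examples:* — Consider first three levels with prior $\sigma\propto\exp[\theta(|2\rangle\langle3|+|3\rangle\langle2|)]$. The prior odds of level 2 against level 1 are $\cosh\theta$. Suppose that we learn only the population $w$ of level 3. Minimizing Umegaki's relative entropy gives $\rho\propto\exp(\ln\sigma-2\lambda|3\rangle\langle3|)$, so

$$\frac{\rho_{22}}{\rho_{11}}=e^{-\lambda}\Big(\cosh\omega+\frac\lambda\omega\sinh\omega\Big),\qquad\omega=\sqrt{\theta^2+\lambda^2}. \tag{15}$$

As $w\to0$ we have $\lambda\to\infty$, and the odds tend to $1$. A datum about level 3 alone has erased arbitrarily large odds between levels 1 and 2. Thus the functional of Refs. [9, 10] violates axiom 3 as stated here. The rule (5) keeps the odds equal to $\cosh\theta$ for every $w\in(0,1)$.

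Our second example is the two-qubit problem of Refs. [5, 21]. The prior is uniform, and the datum is the mean $b$ of $B=|\Phi^+\rangle\langle\Phi^+|-|\Psi^-\rangle\langle\Psi^-|$, a difference of two Bell projections. By (5), the posterior is Bell diagonal, with

$$(p_{\Phi^+},p_{\Psi^-},p_{\Phi^-},p_{\Psi^+})\propto\big((1-x)^{-2},(1+x)^{-2},1,1\big),\qquad b=\frac{2x}{2-x^2+x^4},\quad |x|<1.$$

JK proposed orders $q\ge2$ as a way to avoid inferring entanglement that the data do not require. No rule in Theorem 2(i) achieves this. By (7) and (S3), each of them gives a positive definite function of $B$, so $p_{\Phi^+}=b+p_{\Psi^-}>b$. A Bell-diagonal state is entangled exactly when an eigenvalue exceeds $1/2$ [21]. At $b=1/2$ the posterior is therefore entangled, although the separable state $(\frac12,0,\frac14,\frac14)$ fits the data.

*Conclusions.* — For commuting states, the SJ axioms with weak system independence permit non-Shannonian entropies. For quantum states they require one. Positivity of the posterior restricts the order to $q\le1/2$, and system independence fixes $q=1/2$. The postulate SSI, which restores Shannon's entropy classically, contradicts the other quantum axioms.

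These conclusions concern variational rules in finite dimensions, and they use axiom 3 for projections that need not commute with the prior. If that axiom is imposed only for commuting projections, Umegaki's relative entropy is admissible again, at the price shown in (15). We have not classified the rules under that weaker requirement.

## Supplemental Material

### Proof of the classification; part I — commuting states

*Sufficiency.* The function $d_q$ is lower semicontinuous, finite on positive vectors, and strictly convex where finite. On probability vectors it is nonnegative and vanishes at $x=m$. With its permutation symmetry, this gives axioms 1, 2 and 5. For $w,c>0$,

$$d_q(wx\|cm)=w^qc^{1-q}d_q(x\|m)+\kappa, \tag{S1}$$

where $\kappa$ depends on $x$ and $m$ only through their totals. Together with additivity over blocks, this gives axiom 3. Axiom 4 follows from (14), because $1+q(q-1)d'=\sum_i (x'_i)^q(m'_i)^{1-q}>0$.

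*Necessity.* We use unnormalized vectors, the relation $\succeq$, and (6), which is now just axiom 3. If only uniform priors are admitted, take $m=(1,\dots,1)$ throughout. No construction below leaves that class.

*Step 1: averaging.* Let $y>0$ be the mean of $x^0,\dots,x^k$, and let $x^l\succeq y$ for all $l$. Then all $x^l$ equal $y$.

Indeed, $\bigoplus_lx^l\succeq\bigoplus_ly$ by (6). Now regroup the states so that the $i$th block consists of the $k+1$ copies of state $i$. The prior is uniform on each block, so axiom 5 and (6) give $\bigoplus_ly\succeq\bigoplus_lx^l$. The two vectors therefore coincide.

*Step 2: moving towards the prior.* Let $x>0$, let $\bar m\neq x$ be the multiple of $m$ with the same total, and put $x(t)=\bar m+t(x-\bar m)$. Then $x(s)\succeq x$ for $0\le s\le1$.

To see this, let $x(u)$ be the posterior of $\{x(t):s\le t\le1\}$, and suppose $u>s$. Choose $k$ with $u'=ku/(k+1)\ge s$. Then $x(u)\succeq x(u')$, and $x(0)\succeq x(u')$ by axiom 5. But $x(u')$ is the mean of $x(0)$ and $k$ copies of $x(u)$, which contradicts Step 1.

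*Step 3: a cone of functions.* To positive vectors $x\succeq y$ with prior $m$, assign

$$S(t)=\sum_i\big[(y_i-tm_i)_+-(x_i-tm_i)_+\big].$$

Since the totals agree, $S$ lies in the space $V$ of continuous functions with compact support in $(0,\infty)$. For every smooth $f$,

$$\int S f''\,dt=\sum_im_if(y_i/m_i)-\sum_im_if(x_i/m_i). \tag{S2}$$

The functions $S$ add under direct sums. By convexity, replacing $y$ by $x+\epsilon(y-x)$ with $0<\epsilon\le1$ replaces $S$ by a function that is at most $\epsilon S$. Hence

$$\mathcal K=\{h\in V:\ S\le\epsilon h\text{ for some such }S\text{ and some }\epsilon>0\}$$

is a convex cone. Taking $y=x$ shows that it contains every $h\ge0$.

*Step 4: $\mathcal K$ contains no nonzero $h\le0$.* Otherwise some pair $x\succeq y$ with $y\ne x$ has $S\le0$. After moving $y$ close to $x$ and relabelling, both $x_i/m_i$ and $y_i/m_i$ are nonincreasing in $i$. At $t=x_k/m_k$,

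$$\sum_{i\le k}(y_i-tm_i)\le\sum_i(y_i-tm_i)_+\le\sum_i(x_i-tm_i)_+=\sum_{i\le k}(x_i-tm_i).$$

So the partial sums of $x$ dominate those of $y$.

We now apply the transfer argument of Hardy, Littlewood and Pólya [22], starting from $z=x$. While $z\ne y$, let $i$ be the first index with $z_i>y_i$ and $j$ the first with $z_j<y_j$. Then $i<j$. Move the mass $\min(z_i-y_i,\,y_j-z_j)$ from $i$ to $j$.

After this move the partial sums still dominate, one more coordinate agrees with $y$, and $z_i/m_i\ge z_j/m_j$ still holds. By Step 2 applied to these two states, and by (6), the move strictly lowers $D$. After finitely many moves we get $D(y)<D(x)$, contradicting $x\succeq y$.

*Step 5: for nonzero $u\ge0$ in $V$ and any $h\in V$, some $L$ gives $Lu+h\in\mathcal K$.* This step replaces continuity. It adapts Debreu's argument that lexicographic orders have no real representation [23].

Choose an interval $[c,d]\subset(0,\infty)$ containing the support of $h$. Choose $\alpha$ and $0<\delta<\min(\alpha,c)$ such that $u>0$ on $[\alpha-\delta,\alpha+\delta]$. With prior $(1,1,1,1)$ put

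$$z(a,b)=(\alpha+a,\ \alpha-a,\ d+b,\ c-b),\qquad 0\le a,b\le\delta,$$

and $E(a,b)=D(z(a,b))$. Axiom 5 and (6) give $E(0,b)<E(\delta,b)$ for each $b$. Uncountably many nonempty open intervals cannot be pairwise disjoint. So there are $b<b'$ with $E(0,b')<E(\delta,b)$.

The posterior of the segment from $z(0,b')$ to $y=z(\delta,b)$ is therefore not $y$. It is some $x=z(a_0,b_0)$ with $b_0>b$. Consider the function $S$ of the pair $x\succeq y$:

- The first two states contribute a bounded function supported in $[\alpha-\delta,\alpha+\delta]$.
- The last two contribute a nonpositive function that equals $-(b_0-b)$ on $[c,d]$.

Hence $S\le L'u+\epsilon h$ for large $L'$ and small $\epsilon>0$, as required.

*Step 6: a representing measure.* Fix a nonzero $u\ge0$ in $V$ and put $p(h)=\inf\{L:Lu-h\in\mathcal K\}$. Step 5 gives $p<\infty$. If $Lu-h$ and $L'u+h$ both lie in $\mathcal K$, then $L+L'\ge0$ by Step 4, so $p>-\infty$.

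The function $p$ is sublinear, so the Hahn–Banach theorem gives a linear $\Lambda\le p$. For $h\in\mathcal K$ we have $p(-h)\le0$, hence $\Lambda(h)\ge0$. Also $p(-u)\le-1$, hence $\Lambda(u)\ge1$.

By the Riesz representation theorem, $\Lambda$ is integration against a positive Radon measure $\mu$. For any other nonzero $u'\ge0$, Step 5 gives $Lu'-u\in\mathcal K$ for some $L$, so $\Lambda(u')>0$. Thus $\mu$ has full support, and $\int S\,d\mu\ge0$ for every $S$.

*Step 7: scaling.* If $x\succeq y$, then $\lambda x\succeq\lambda y$ for every $\lambda>0$. This replaces $S(t)$ by $\lambda S(t/\lambda)$. So every dilate of $\mu$ is also nonnegative on all $S$. Averaging the dilates against a smooth bump in $\lambda$ gives a measure with the same property and a smooth positive density $f''$.

By (S2), on any constraint set of positive vectors the posterior is the unique minimizer of $\sum_im_if(x_i/m_i)$. By scaling, it also minimizes $\sum_im_if(\lambda x_i/m_i)$.

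Apply this with prior $(1,1,1)$ to short segments through a positive vector $r$. We find that $\sum_i v_i=\sum_i v_if'(r_i)=0$ implies $\sum_i v_if'(\lambda r_i)=0$. Fixing $r_1\ne r_2$ and varying $r_3$ gives

$$f'(\lambda t)=a(\lambda)f'(t)+b(\lambda)\qquad\text{for all }t>0.$$

Differentiating, we obtain $f''(\lambda t)f''(1)=f''(\lambda)f''(t)$. So $f''(t)$ is a positive multiple of $t^{q-2}=f_q''(t)$ for some real $q$. On constraint sets of positive vectors, the rule therefore minimizes $d_q$.

*Step 8: the boundary.* Let $x=m\circ C$ for a general $C$, and suppose that $x$ does not minimize $d_q$ on $C$. A lower semicontinuous convex function is continuous along segments, so some positive $y\in C$ has $d_q(y\|m)<d_q(x\|m)$. Then $d_q$ decreases strictly along an initial part of the segment from $x$ to $y$.

Choose positive $y',y''$ on that part with $y'=(x+y'')/2\ne x$. Step 7 gives $y''\succeq y'$, and $x\succeq y'$ because $y'\in C$. This contradicts Step 1 and proves Theorem 1. ∎

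### Proof of the classification; part II — measured divergences obey the axioms

Let $q\le1/2$, so that $I=(-\infty,1/(1-q))$. Formula (13) is known [14]. It follows by optimizing first over the eigenvalues of $A$, using

$$\sup_{a\in I}\,[ax-mg(a)]=mf(x/m),$$

where $f=+\infty$ on negative arguments. Thus $\mathcal D_q(\cdot\|\sigma)$ is the convex conjugate of $\Phi_\sigma$, and in particular is lower semicontinuous. It is finite on positive definite matrices and infinite on matrices with a negative eigenvalue. So the interior of its domain is the positive definite cone.

Next we show that $\Phi_\sigma$ is strictly convex. Put $z=1-(1-q)a>0$ and $s=q/(q-1)\in[-1,1)$. Then $g(a)=(z^s-1)/q$, which means $-\ln z$ at $q=0$. The standard integral representations of powers and of the logarithm give

$$g(a)=\int_{[0,\infty)}\Big(\frac1{z+t}-\frac1{1+t}\Big)d\nu(t).$$

Here $d\nu$ is a positive multiple of $t^sdt$ for $q<1/2$, and $\nu=2\delta_0$ for $q=1/2$. With $G_t=[1+t-(1-q)A]^{-1}>0$, every Hermitian $H\ne0$ satisfies

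$$\frac{d^2}{d\epsilon^2}\Phi_\sigma(A+\epsilon H)\Big|_{\epsilon=0}=2(1-q)^2\int\operatorname{Tr}(\sigma G_tHG_tHG_t)\,d\nu(t)>0 .$$

Moreover, $\operatorname{Tr}\nabla\Phi_\sigma(A)=\operatorname{Tr}\sigma g'(A)$ diverges as $A$ approaches the boundary of the domain. So $\Phi_\sigma$ is of Legendre type: it is strictly convex and differentiable on an open convex set, with a gradient that diverges at the boundary.

By Ref. [17, Theorem 26.5], the conjugate of such a function is again of Legendre type, and the two gradients are inverse bijections between the interiors of the domains. Hence each $\rho>0$ equals $\nabla\Phi_\sigma(A)$ for exactly one $A$. This $A$ is the maximizer in (13) and the gradient of $\mathcal D_q$ at $\rho$. It depends smoothly on $\rho$ by the inverse function theorem. Evaluating (13) at $A$ shows that any eigenbasis of $A$ is optimal in (4).

For a function of Legendre type, the slope along a segment from a boundary point to an interior point tends to $-\infty$ at the boundary end [17, Lemma 26.2]. So every minimizer of $\mathcal D_q$ on a constraint set $C$ is positive definite. A minimizer exists by compactness and is unique by strict convexity. It is the state $\rho\in C$ characterized by

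$$\rho=\nabla\Phi_\sigma(A),\qquad\operatorname{Tr}A(Y-\rho)\ge0\quad\text{for all }Y\in C. \tag{S3}$$

This proves axiom 1. Axioms 2 and 5 are immediate from (4).

For axiom 3, note that by (S1) the minimizers do not depend on normalization. Hence $\rho_j=w_j(\sigma_j\circ C_j)$ satisfies (S3) for the prior $P_j\sigma P_j$, the set $w_jC_j$ and some $A_j$. Put $A=\bigoplus_jA_j$ and $\rho=\nabla\Phi_\sigma(A)>0$.

Formula (7), in an eigenbasis of $A$ adapted to the blocks, gives $P_j\rho P_j=\rho_j$. Thus $\rho\in C$. For every $Y\in C$,

$$\operatorname{Tr}A(Y-\rho)=\sum_j\operatorname{Tr}A_j(P_jYP_j-\rho_j)\ge0 .$$

By (S3), $\rho=\sigma\circ C$, which proves (2). ∎

### Proof of the classification; part III — there is no other rule

Let a rule satisfy axioms 1–3 and 5, and let $q\le1/2$ be its order. Put $\rho=\sigma\circ C$, and let $\rho^*>0$ be the minimizer of $\mathcal D_q(\cdot\|\sigma)$ on $C$. Suppose that $\rho\ne\rho^*$.

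The midpoint $X=(\rho+\rho^*)/2$ is positive definite, so $X=\nabla\Phi_\sigma(A)$ for some $A$ by part II. By (8), it is the posterior for its own populations in an eigenbasis of $A$, so (9) applies to it. Convexity gives

$$0>\mathcal D_q(\rho^*\|\sigma)-\mathcal D_q(X\|\sigma)\ge\operatorname{Tr}A(\rho^*-X)=\operatorname{Tr}A(X-\rho).$$

Hence $v_j=X_{jj}-\rho_{jj}$ satisfies the hypotheses of (10), and in particular $v\neq0$. Also $\rho\succeq X$, because $X\in C$. For large $N$, relations (9), (10) and (6) now give

$$X\oplus Nr\ \succeq\ \rho\oplus(Nr+v)\ \succeq\ X\oplus Nr .$$

This is impossible for two distinct states. Therefore $\rho=\rho^*$, which completes the proof of Theorem 2(i). ∎
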